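\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\Vin}{V_{\mathrm{in}}}
\newcommand{\Vout}{V_{\mathrm{out}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The ambient surgery formula]{A short proof of the Legendrian ambient surgery formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_S$ be the result of a subcritical Legendrian ambient surgery on a framed sphere $S\subset L$. Dimitroglou Rizell proved that the Chekanov-Eliashberg algebra of $L_S$ is tame isomorphic to that of $L$ twisted by $S$. We give a shorter proof, in which the relevant discs are found by classical complex analysis. Lelong's area inequality, applied in a long thin ellipsoid, keeps discs of small energy from entering or leaving the handle. One scalar Riemann-Hilbert problem then gives both uniqueness and transversality for the disc inside it.
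\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be a closed Legendrian submanifold of a contact manifold $(Y,\lambda)$ of dimension $2n+1$. We write $\cQ(L)$ for its set of Reeb chords and $\ell(a)=\int_a\lambda$ for the action of a chord. The Chekanov-Eliashberg algebra $(\cA(L),\partial)$ of \cite{Che,EGH} is the free unital $\ZZ_2$-algebra on $\cQ(L)$. Its differential counts pseudo-holomorphic discs in $\RR\times Y$ with boundary on $\RR\times L$.

Suppose that a framed $k$-sphere $S\subset L$ bounds an isotropic surgery disc $D_S$ in the sense of \cite[Definition 4.2]{DR}. Dimitroglou Rizell's \emph{Legendrian ambient surgery} realises the surgered manifold as a Legendrian submanifold $L_S$ close to $L\cup D_S$, with a new Reeb chord $c_S$. The trace of the surgery is an exact Lagrangian cobordism $V$ from $L$ to $L_S$. The main theorem of \cite{DR} computes $\cA(L_S)$ in terms of $L$ and $S$ when $k<n-1$. Our aim is a short proof of that theorem.

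\subsection{Results}

\subsubsection{The morphism induced by the trace}
Counting rigid discs with boundary on $V$ gives a morphism $\Phi_V\colon\cA(L_S)\to\cA(L)$ of differential graded algebras (DGAs). We obtain the following along the way.

\begin{thm}[{\cite[Theorem 1.1]{DR}}]\label{thm:surj}
The map $\Phi_V$ is onto. Its kernel is the two-sided ideal generated by $c_S$ if $k<n-1$, and by $c_S-1$ if $k=n-1$.
\end{thm}

\subsubsection{The surgery formula}
Let $k<n-1$, and let $\vv$ be a nowhere vanishing normal vector field of $S$ in $L$. The \emph{twisted algebra} $\cA(L;S)$ is free on $\cQ(L)$ and a further generator $s$ of degree $n-k-1$. Its differential $\partial_{S,\vv}$ counts discs with boundary marked points on successive parallel copies of $S$, pushed off along $\vv$, and records each marked point by a letter $s$. Setting $s=0$ gives a quotient map $\pi\colon\cA(L;S)\to\cA(L)$. The main theorem is the following.

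\begin{thm}[{\cite[Theorem 1.6]{DR}}]\label{thm:main}
Let $k<n-1$, and let $\vv$ be constant in the frame used for the surgery. There is a tame isomorphism of DGAs
\[\Psi\colon(\cA(L_S),\partial_{L_S})\to(\cA(L;S),\partial_{S,\vv})\]
such that $\Psi(c_S)=s$ and $\Phi_V\circ\Psi^{-1}=\pi$.
\end{thm}

As in \cite{DR}, both theorems refer to suitable auxiliary data. The handle is thin, the almost complex structure is a generic perturbation of one adapted to the handle, and for closed $Y$ one works below an arbitrary fixed action. The parallel copies must also be placed so that the disc counts do not depend on which copies are used. This is implicit in \cite[Section 6]{DR}. We show that such placements exist, and prove Theorem \ref{thm:main} for each of them.

\subsection{The proof and earlier work}
The handle, its holomorphic coordinates, the map $\Psi$ and the plan of showing that $\Psi$ is triangular all come from \cite{DR}. Constraints on parallel copies go back to \cite{BEE}. The difficulty lies in the two leading terms, $\Psi(a)=a+\cdots$ and $\Psi(c_S)=s$, and this is where our proof differs.

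For the first term, \cite[Lemma 5.3]{DR} shows that strips of small energy cannot cross a hypersurface $\Sigma\subset L$ surrounding $S$. The argument passes to a limit using Fish's target-local compactness theorem \cite{Fis}, for an almost complex structure built from a Stein neighbourhood of $\Sigma$. We keep the hypersurface, the long Reeb trajectories through it and the use of Schwarz reflection, but replace the limit by a direct estimate (Lemma \ref{lem:wall}). For bounds of this ``crossing energy'' type in other settings, see \cite{CGP}.

For the second term, \cite[Lemmas 5.4--5.7]{DR} analyse planar projections of the handle and prove an estimate for the symplectisation coordinate. They then treat the linearised problem and the discs on $\RR\times L_S$ separately. We observe that the coordinate functions of any disc in the handle already solve a \emph{linear} boundary problem, of the same form as the linearised one. Its classical solution (Lemma \ref{lem:RH}) replaces all of these steps.

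No lemma of \cite{DR} is used. From the theory of pseudo-holomorphic curves we take only the general facts in Section \ref{sec:facts}, which underlie the definitions of the algebras and maps above.

\begin{rmk}
Other cases of the surgery have been computed by other methods. See \cite{EHK} for knots, \cite{HS} for connected sums of surfaces, and \cite{Low} for critical surgeries in jet spaces. A counterpart for generating family homology is in \cite{BST}.
\end{rmk}

\section{Background}

\subsection{Assumptions}
We work in the setting of \cite[Section 3.1]{DR}. The contact structure has $c_1=0$, and $L$ is chord generic. Either $Y$ is the contactisation of an exact symplectic manifold with finite geometry at infinity, or $Y$ is closed, its periodic Reeb orbits are non-degenerate, and finite-energy planes in $\RR\times Y$ have expected dimension at least two. Gradings are chosen compatibly with $V$ and taken modulo its Maslov number.

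Fix $E>0$. As in \cite[Section 5.1.1]{DR}, only chords of action less than $E$ are used as generators. In a contactisation this is all of them once $E$ is large. Put $T=24E+2$ and assume:
\begin{itemize}
\item[(G)] No Reeb trajectory of length in $(0,2T+2]$ has one end on $D_S$ and the other on $L\cup D_S$.
\end{itemize}
For $k<n-1$ the flow-out of $D_S$ has dimension at most $n$, so for generic data there are no such trajectories of any length. For $k=n-1$ we take (G) as a hypothesis. In \cite{DR} it is arranged, for any given length, by a preliminary isotopy.

\subsection{Moduli spaces of discs}\label{sec:facts}
The cobordism $V$ will be cylindrical for $|t|\ge\tau$, where $t$ is the coordinate on $\RR$. An almost complex structure is \emph{admissible} if it is compatible with $d(e^t\lambda)$, cylindrical on each of the sets $\{\pm t\ge\tau\}$, and standard at infinity in $Y$. Its two ends are used for $\RR\times L$ and $\RR\times L_S$.

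A \emph{disc} will mean a pseudo-holomorphic disc with boundary on $V$, $\RR\times L$ or $\RR\times L_S$, with one positive boundary puncture of action less than $E$ and any number of negative ones. Its \emph{index} is the expected dimension of its moduli space. It is \emph{rigid} if the index is zero on $V$, or one in a symplectisation, where we count modulo translation.

A \emph{constraint} is a submanifold of the boundary condition which is cylindrical at infinity and whose ends avoid the end points of the chords. In a symplectisation it is required to be translation invariant. A \emph{marked disc} carries ordered boundary points that map to prescribed, pairwise disjoint constraints. A constraint of codimension $d$ lowers the index by $d-1$.

We use the following standard facts; see \cite{Abb,BEHWZ,Dra,Ekh,EES2,EHK}.
\begin{itemize}
\item[(F1)] At its punctures a disc converges exponentially, with derivatives, to trivial strips. In a symplectisation, a disc with $\int u^*d\lambda=0$ is a trivial strip. Trivial strips are regular of index zero.
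\item[(F2)] If $J_\nu\to J$, then a sequence of $J_\nu$-holomorphic discs with fixed positive puncture has a subsequence of constant index converging to a $J$-holomorphic building of that index.
\item[(F3)] Given countably many constraints, a generic admissible $J$ makes all moduli spaces of marked discs regular.
\item[(F4)] For such $J$ there are finitely many rigid marked discs. The ends of a one-dimensional moduli space on $V$ correspond bijectively to two-level buildings made of rigid marked discs on $V$, one rigid marked disc in a symplectisation, and trivial strips.
\end{itemize}
Marked points add nothing essential here. They cannot collide or run into a puncture, by the conditions on the constraints. For (F3) one restricts the universal linearised operator to sections that vanish at the marked points, as in \cite[Section 3.4]{MS}. An element of its cokernel solves the adjoint equation away from these points and vanishes on an open set near the positive puncture. It is therefore zero, so the universal evaluation map is a submersion.

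\section{The elementary cobordism}

\subsection{The model handle}
We recall the model of \cite[Section 4.2]{DR} in convenient coordinates. On $J^1\RR^n$ let $\lambda=dz-p\cdot dq$, and split $q=(q_1,q_2)$ and $p=(p_1,p_2)$ according to $\RR^n=\RR^{k+1}\times\RR^{n-k-1}$. The model depends on a small $\epsilon>0$ through two smooth functions.
\begin{itemize}
\item The function $\sigma(t)$ is non-decreasing, equals $0$ for $t\le-\tau$ and $1+\epsilon/2$ for $t\ge\tau$, and has $\sigma(0)=1$ and $\sigma'(0)>0$. Here $\tau=O(\epsilon^{1/3})$ and $\sigma'=O(\epsilon^{-1/3})$.
\item The function $\rho$ takes values in $[0,1]$, has $\rho(0)=1$, and vanishes on $[1+2\epsilon/3,\infty)$. For $0\le c\le1+\epsilon/2$, the function $x^2+c\rho(x^2)$ has positive second derivative.
\end{itemize}
Put
\[h=|q_1|^2+\sigma(t)\rho(|q_1|^2)-|q_2|^2-1,\qquad \kappa=1+\sigma(t)\rho'(|q_1|^2).\]
Convexity gives $\kappa>0$. The handle $W\subset\RR\times J^1\RR^n$ is the Lagrangian with front $\pm e^th^{3/2}$. With $\eta=\pm h^{1/2}$ it is given by
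\begin{equation}\label{eq:W}
\eta^2=h,\qquad p_1=3\kappa\eta\,q_1,\qquad p_2=-3\eta\,q_2,\qquad z=\eta^3+\tfrac32\eta\,\partial_th,
\end{equation}
and $e^t\lambda|_W=d(\frac32e^t\eta\,\partial_th)$. Replacing $\sigma$ by $0$ gives instead a cylinder $\RR\times L_0$, where $L_0$ is a real-analytic Legendrian without Reeb chords.

The surgery data identify a neighbourhood of $D_S$ with a neighbourhood of $\{|q_1|\le1,\ q_2=p=z=0\}$, preserving $\lambda$ and taking $L$ to $L_0$. One obtains $V$ from $\RR\times L$ by exchanging the part $\{\eta^2+|q_2|^2<\epsilon\}$ of $\RR\times L_0$ for the same part of $W$. On that part convexity gives $|q_1|^2<1+\epsilon$ and $\kappa|q_1|\le\sqrt{1+\epsilon}$. Hence $q_2$ and $p$ are $O(\epsilon^{1/2})$ and $z=O(\epsilon^{1/6})$ there, so the modified region shrinks to $\RR\times D_S$ as $\epsilon\to0$.

The positive end of $W$ has a single chord $c_S$. It lies in $\{q=p=0\}$, runs from $\eta=-\sqrt{\epsilon/2}$ to $\eta=\sqrt{\epsilon/2}$, and has action $\epsilon^{3/2}/\sqrt2$. The front has two sheets joined along a cusp edge, and their height difference has Morse index $n-k-1$ at $c_S$. By the front formula for the Maslov index \cite[Lemma 3.4]{EES1}, every disc in the model whose only puncture is $c_S$ has index $n-k-1$.

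The \emph{core disc} is $C=W\cap\{\eta=0,\ q_2=0\}$. It lies in $\{t\le0\}$ and has negative end $\RR\times S$. The functions $(\eta,q_2)$ frame its normal bundle in $V$, and along $S$ this frame is homotopic to the frame of the surgery.

\subsection{A long flow box}
Extend the coordinates around $D_S$ by the Reeb flow. By (G) and compactness, there is a bounded neighbourhood $N$ of $D_S$ in $\CC^n=\{q+ip\}$ such that the closure of
\[\cB=N\times(-T-1,T+1)\]
embeds in $Y$, with $L\cap\cB=L_0\cap\cB$. Fix any cylindrical almost complex structure $J^0$ for which $\zeta=q+ip=(\zeta_1,\zeta_2)$ is holomorphic on $\RR\times\cB$. The function $\zeta_0=t-|p|^2/2+iz$ is then holomorphic too, because
\begin{equation}\label{eq:dzeta}
d\zeta_0=(dt+i\lambda)+ip\cdot d\zeta .
\end{equation}

Choose a compact neighbourhood $N_1\subset N$ of $D_S$ and put $\cB_1=N_1\times[-1,1]$. Choose $\beta>0$ so that $\Delta=L_0\cap\{\eta^2+|q_2|^2\le\beta\}$ lies in the interior of $\cB_1$, and let $\Sigma=\partial\Delta$. None of these choices depends on $\epsilon$. For small $\epsilon$, the \emph{wall} $\RR\times\Sigma$ separates $V$ into
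\[\Vout=\RR\times(L\setminus\Delta)\qquad\text{and}\qquad\Vin=W\cap\{\eta^2+|q_2|^2<\beta\}.\]
Moreover, $\Vin\subset\RR\times K$ for a fixed compact set $K$ in the interior of $\cB_1$.

A chord of action less than $E$ with an end in $\cB_1$ stays in $\cB$, so it is a chord of the model. Thus the generators of $\cA(L)$ have their end points outside $\cB_1$, and the generators of $\cA(L_S)$ are these together with $c_S$.

\subsection{Energy}
\begin{lem}\label{lem:energy}
Let $\epsilon$ be small, and let $u$ be a $J^0$-holomorphic disc on $V$ with positive puncture $a$ and negative punctures $b_1,\dots,b_m$. For every interval $I$ of length one,
\[0\le\int u^*d\lambda\le e^{2\tau}\ell(a)-\sum\ell(b_i),\qquad \int_{\{t\circ u\in I\}}u^*(dt\wedge\lambda)\le3\ell(a).\]
\end{lem}

\begin{proof}
Let $I'$ be either $[-\tau,\tau]$ or $[-\tau,\tau]\cup I$, and let $\log\phi(t)$ be the length of $I'\cap(-\infty,t]$. On $[-\tau,\tau]$ the function $\phi$ is a multiple of $e^t$, and elsewhere $\lambda|_V=0$. So $\phi\lambda|_V$ has a compactly supported primitive, and Stokes' theorem gives
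\[\int u^*(\phi'\,dt\wedge\lambda+\phi\,d\lambda)=\phi(+\infty)\ell(a)-\sum\ell(b_i).\]
Both terms of the integrand are non-negative, $\phi\ge1$, and $\phi'\ge1$ on $I'$. Finally, $\phi(+\infty)$ is $e^{2\tau}$ for the first choice of $I'$, and at most $e^{1+2\tau}\le3$ for the second.
\end{proof}

The first choice of $\phi$ gives $\sum\ell(b_i)\le e^{2\tau}\ell(a)$ for every admissible $J$, also when periodic orbits are allowed among the $b_i$. Choose $\gamma>0$ smaller than all actions of chords of $L$ and of periodic orbits, and smaller than all non-zero differences $|\ell(b)-\ell(a)|$ with $a,b\in\cQ(L)$ and $\ell(a)<E$. Take $\epsilon$ so small that $(e^{2\tau}-1)E$ and $e^{2\tau}\ell(c_S)$ are less than $\gamma$. For every admissible $J$ we then have:
\begin{itemize}
\item[(A)] A disc on $V$ with positive puncture $c_S$ has no negative punctures. A disc on $V$ with positive puncture $a\ne c_S$ either has only negative punctures of action less than $\ell(a)$, or has a single one, of action $\ell(a)$.
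\end{itemize}

\section{Pseudo-holomorphic discs on the elementary cobordism}

In Sections \ref{sec:wall} and \ref{sec:handle} all discs are $J^0$-holomorphic, and $\epsilon$ is sufficiently small.

\subsection{Discs of small energy}\label{sec:wall}
Recall Lelong's inequality \cite[\S15]{Chi}: a non-constant proper holomorphic curve in a Euclidean ball of radius $r$ which passes through the centre has area at least $\pi r^2$.

\begin{lem}\label{lem:wall}
There is $\hbar>0$, independent of $\epsilon$, such that $\int u^*d\lambda\ge\hbar$ for every disc $u$ on $V$ whose boundary meets the wall.
\end{lem}

\begin{proof}
Let the boundary pass through $(t_0,y)$ with $y\in\Sigma$. Near $y$, the Legendrian $L_0$ is the graph $z=F$ of a real-analytic function over the real-analytic Lagrangian $\zeta(L_0)\subset\CC^n$. Complexifying a parametrisation gives holomorphic coordinates $X$ centred at $\zeta(y)$ in which this Lagrangian is $\RR^n$. Extend $F$ holomorphically and put $Z=\zeta_0-iF(X)-c$, with $c\in\RR$ chosen so that $Z(t_0,y)=0$. In the holomorphic coordinates $(X,Z)$, the cylinder $\RR\times L_0$ is $\RR^n\times\RR$.

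For small $r>0$, the ellipsoid
\[\mathcal E=\{|X|^2/r^2+|Z|^2/T^2<1\}\]
has compact closure in $(t_0-T-1,t_0+T+1)\times\cB$. It also avoids the modified region, so $V\cap\mathcal E$ is its set of real points. Since $\Sigma$ is compact, $r$ and the constants $A,A'$ below can be chosen independently of $t_0$, $y$ and $\epsilon$.

Double the part of $u$ in $\mathcal E$ by Schwarz reflection, rescale $\mathcal E$ to the unit ball, and apply Lelong's inequality. With areas taken over $u^{-1}(\mathcal E)$, we get
\[\pi/2\le r^{-2}\operatorname{Area}(X\circ u)+T^{-2}\operatorname{Area}(Z\circ u).\]
The area form of $\zeta\circ u$ is $u^*d\lambda$. By \eqref{eq:dzeta}, $dZ$ is the sum of $dt+i\lambda$ and a bounded combination of the components of $d\zeta$. Hence
\begin{equation}\label{eq:area}
\begin{aligned}
\operatorname{Area}(X\circ u)&\le A\int u^*d\lambda,\\
\operatorname{Area}(Z\circ u)&\le A\int u^*d\lambda+2\int_{u^{-1}(\mathcal E)}u^*(dt\wedge\lambda).
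\end{aligned}
\end{equation}
The $t$-range of $\mathcal E$ is covered by at most $4T$ unit intervals, so the last integral is at most $12TE$ by Lemma \ref{lem:energy}. Therefore
\[\pi/2\le A'\int u^*d\lambda+24E/T\le A'\int u^*d\lambda+1,\]
and we can take $\hbar=(\pi/2-1)/A'$.
\end{proof}

\begin{prop}\label{prop:small}
\begin{enumerate}
\item A disc on $V$ with positive puncture $a\ne c_S$ and a negative puncture of action $\ell(a)$ is the trivial strip $\RR\times a$.
\item A disc on $V$ with positive puncture $c_S$ lies in $\RR\times\cB_1$ and has its boundary in $\Vin$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases Lemma \ref{lem:energy} gives $\int u^*d\lambda<\hbar$ for small $\epsilon$, so the boundary avoids the wall.

(1) By (A) the disc is a strip. Both boundary arcs approach the positive puncture in $\Vout$, so they lie in $\Vout\subset\RR\times L$. Stokes' theorem now gives $\int u^*d\lambda=0$, and (F1) applies.

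(2) The boundary is a single arc, and it lies in $\Vin\subset\RR\times K$. Suppose that $u$ meets $\RR\times\partial\cB_1$. Around such a point there is a Euclidean ball of fixed radius, in the coordinates $(\zeta_0,\zeta)$, contained in $\RR\times(\cB\setminus K)$. This ball contains no boundary point of $u$, so Lelong's inequality bounds the area of $u$ in it from below by a positive constant. By \eqref{eq:dzeta} and Lemma \ref{lem:energy}, as in \eqref{eq:area}, that area is $O(\ell(c_S))$. This is impossible for small $\epsilon$.
\end{proof}

\subsection{The disc in the handle}\label{sec:handle}
Let $\HH$ be the closed upper half-plane. The next lemma is an instance of the classical solution of the scalar Riemann-Hilbert problem \cite{Gak}.

\begin{lem}\label{lem:RH}
Let $\theta\colon\RR\to\RR$ be smooth, with $\theta'(x)=O(|x|^{-1-c})$ for some $c>0$, and suppose that its limits $\theta_\pm$ at $\pm\infty$ satisfy $|\theta_+-\theta_-|<\pi$. Let $f$ be continuous on $\HH$ and holomorphic in the interior, with $f\to0$ at infinity and $f(x)\in e^{i\theta(x)}\RR$ for real $x$. Then $f\equiv0$ if either $\theta_-\ge\theta_+$ or $f$ vanishes at some point of $\HH$.
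\end{lem}

\begin{proof}
Put $\alpha=(\theta_--\theta_+)/\pi\in(-1,1)$. The function $\theta(x)-\alpha\arg(x+i)$ is H\"older continuous on the circle $\RR\cup\{\infty\}$. It is therefore the boundary value of $\operatorname{Im}G$ for a holomorphic function $G$ that is continuous on $\HH\cup\{\infty\}$. The function $f(x)(x+i)^{-\alpha}e^{-G(x)}$ is real on $\RR$, so it reflects to an entire function, which is $o(|x|^{-\alpha})$. Since $\alpha>-1$, this function is constant. The constant is zero if $\alpha\ge0$ or if $f$ has a zero.
\end{proof}

\begin{prop}\label{prop:disc}
There is exactly one marked disc $u_0$ on $V$ with positive puncture $c_S$ and one marked point on $C$, and it is regular. If $k=n-1$, there is no other disc on $V$ with positive puncture $c_S$.
\end{prop}

\begin{proof}
Let $u$ be a disc with positive puncture $c_S$, defined on $\HH$ with the puncture at infinity. By Proposition \ref{prop:small} it lies in the model. By \eqref{eq:W}, its boundary values satisfy
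\begin{equation}\label{eq:bc}
\zeta_1\in e^{i\theta_1}\RR^{k+1},\qquad\zeta_2\in e^{i\theta_2}\RR^{n-k-1},
\end{equation}
where $\theta_1=\arctan(3\kappa\eta)$ and $\theta_2=-\arctan(3\eta)$ are evaluated along $u$. These angles lie in $(-\pi/2,\pi/2)$, and by (F1) they satisfy the hypotheses of Lemma \ref{lem:RH}.

Near infinity $\zeta_0\circ u\sim\frac{\ell(c_S)}{\pi}\log x$, so the negative real axis approaches the upper end of $c_S$. Thus $\theta_1(-\infty)>0>\theta_1(+\infty)$, and the lemma gives $\zeta_1\circ u\equiv0$. If the boundary of $u$ meets $C$, then $\zeta_2\circ u$ vanishes at that point, and the lemma gives $\zeta_2\circ u\equiv0$. If $k=n-1$, there is no $\zeta_2$.

In either case $u$ lies in the complex line $\{\zeta=0\}$, with coordinate $\zeta_0=t+iz$, and has boundary on the curve
\[\Gamma=\{\eta^2=\sigma(t)-1,\ z=\eta^3+\tfrac32\eta\,\sigma'(t)\}.\]
This smooth embedded curve meets $C$ only at $0$. It bounds a simply connected domain $\Omega\subset\{t>0\}$ whose end is the half-strip over $c_S$. The asymptotics show that $u$ has degree one over $\Omega$ and degree zero over the other side of $\Gamma$. So $u$ is a Riemann map onto $\Omega$, and conversely such a map is a disc of the required kind. This proves existence and uniqueness.

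For regularity, put the marked point at $0\in\HH$. The kernel of the linearised problem consists of the holomorphic maps $(\dot\zeta_0,\dot\zeta_1,\dot\zeta_2)$ with boundary values in $TW$ and value at $0$ in $TC$, such that $\dot\zeta_0$ is bounded and $\dot\zeta_1,\dot\zeta_2\to0$ at infinity. Differentiating \eqref{eq:W} at $q=0$ gives
\[TW|_\Gamma=T\Gamma\oplus e^{i\theta_1}\RR^{k+1}\oplus e^{i\theta_2}\RR^{n-k-1},\qquad T_0C=0\oplus\RR^{k+1}\oplus0.\]
So $\dot\zeta_1$ and $\dot\zeta_2$ satisfy \eqref{eq:bc} and $\dot\zeta_2(0)=0$. They vanish for the same reason as before. The quotient $\dot\zeta_0/(\zeta_0\circ u_0)'$ is real on $\RR$, is $O(|x|)$ and vanishes at $0$. By reflection it is a real multiple of $x$. The kernel thus consists of the infinitesimal dilations of the domain. Since the marked disc has index zero, it is regular.
\end{proof}

\subsection{Perturbing the almost complex structure}
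From now on $\epsilon$ is fixed.

\begin{prop}\label{prop:stable}
The following hold for every admissible $J$ sufficiently close to $J^0$.
\begin{enumerate}
\item For each generator $a\ne c_S$, exactly one disc on $V$ has positive puncture $a$ and a negative puncture of action $\ell(a)$. It is a strip of index zero from $a$ to $a$, with boundary in $\Vout$.
\item Every disc on $V$ with positive puncture $c_S$ has index $n-k-1$, and there is exactly one such disc with a marked point on $C$. If $k=n-1$, there is exactly one such disc altogether.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J_\nu\to J^0$, and apply (F2) to a sequence of discs of the kind in question.

(1) In the limit building, follow the chain of components from the positive puncture to the negative one. The action never increases along it, by (A) and Stokes' theorem, so it is constant. The components in the symplectisations are therefore trivial strips. So is the component on $V$, by (A) and Proposition \ref{prop:small}. The sequence thus converges to $\RR\times a$ without breaking. This strip is regular, and the claim follows from the implicit function theorem.

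(2) Since $c_S$ is shorter than all other chords and orbits, the limit is a single disc without negative punctures, on $V$ or on $\RR\times L_S$. A disc of the second kind becomes a disc on $V$ after any large upward translation. In both cases the limit lies in the model by Proposition \ref{prop:small}, which gives the index.

If the discs in the sequence meet $C\subset\{t\le0\}$, then the limit is a disc on $V$ meeting $C$, so it is $u_0$. If $k=n-1$, the limit is $u_0$ in any case, since the translates of a disc on $\RR\times L_S$ would contradict Proposition \ref{prop:disc}. We conclude by the regularity of $u_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surj}}\label{sec:triangular}
Call a unital algebra map $\cA(L_S)\to\ZZ_2\langle\cQ(L),s\rangle$ \emph{triangular} if
\[c_S\mapsto s,\qquad a\mapsto a+P_a\quad(a\ne c_S),\]
where $P_a$ is a polynomial in $s$ and the chords of action less than $\ell(a)$. Such a map is a tame isomorphism. Indeed, identify $c_S$ with $s$, list the other generators $a_1,\dots,a_m$ in order of action, and let $e_j$ be the elementary automorphism that adds $P_{a_j}$ to $a_j$ and fixes the other generators. The map is then $e_m\circ\cdots\circ e_1$.

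Let $J$ be generic and close to $J^0$. By (A) and Proposition \ref{prop:stable}(1), the assignment $c_S\mapsto s$, $a\mapsto\Phi_V(a)$ is triangular. By Proposition \ref{prop:stable}(2), $\Phi_V$ is this isomorphism followed by $s\mapsto0$ if $k<n-1$, and by $s\mapsto1$ if $k=n-1$. The theorem follows.\qed

\section{The twisted algebra}

\subsection{Definitions}
Let $k<n-1$. The field $\vv$ is constant in a frame that extends over $C$. So it extends to a nowhere vanishing normal field of $C$ in $V$ which is translation invariant near the negative end. A metric $g$ on $V$ that is a product near the ends and a number $\delta>0$ determine parallel copies
\[C_i=\exp_C((i-1)\delta\vv),\]
with negative ends $\RR\times S_i$. A marked point on a copy lowers the index by $n-k-1\ge1$. By (F2), the indices of all discs and of all two-level buildings of discs are bounded by some $M$, so only $C_1,\dots,C_M$ play a role. We require these to be pairwise disjoint and contained in $\Vin$, with $t$ bounded above on them.

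Let $\xx$ be a word in $\cQ(L)\cup\{s\}$ with $w$ letters $s$, and let $I\subset\{1,\dots,M\}$ have $w$ elements. Consider the marked discs on $V$ with positive puncture $a$ whose negative punctures and marked points, read along the boundary, spell $\xx$. The marked points are read as $s$, and must lie on the $C_i$, $i\in I$, in increasing order of $i$. Let $n_V(a,\xx;I)\in\ZZ_2$ be the number of rigid ones. Define $n_L(a,\xx;I)$ in the same way, using $\RR\times L$ and the $\RR\times S_i$. Following \cite{DR}, set $\partial_{S,\vv}s=0$ and
\[\partial_{S,\vv}a=\sum_\xx n_L(a,\xx;\{1,\dots,w\})\,\xx,\qquad\Psi(a)=\sum_\xx n_V(a,\xx;\{1,\dots,w\})\,\xx.\]
Extend $\partial_{S,\vv}$ as a derivation and $\Psi$ as a unital algebra map. By the index formula they have degrees $-1$ and $0$.

\subsection{Coherent parallel copies}
When a marked disc breaks, its pieces are constrained by subsets of the copies which need not be initial segments. This calls for the following condition.

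\begin{defn}
The data $(J,g,\delta)$ are \emph{coherent} if the above moduli spaces are regular in all dimensions, and the numbers $n_V(a,\xx;I)$ and $n_L(a,\xx;I)$ do not depend on $I$.
\end{defn}

We achieve it by the familiar device of passing to a homogeneous subsequence.

\begin{lem}\label{lem:coherent}
For generic $J$ there are $g$ and $\delta$ such that $(J,g,\delta)$ is coherent.
\end{lem}

\begin{proof}
Start with any metric $g_0$ as above and put $C(r)=\exp_C(r\vv)$ for $0\le r\le r_0$, with $r_0$ small. By (F3), a generic $J$ is regular for all constraints $C(r)$ with $r=0$ or $r\in R=\{r_0/j: j\ge1\}$.

For $w\le M$, colour each $w$-element subset of $R$ by the list of all counts $n_V$ and $n_L$ formed with the corresponding copies. There are finitely many colours. By Ramsey's theorem \cite{Ram}, there is an infinite set $H\subset R$ on which the colour depends only on $w$. By (F2) and regularity, a count whose first constraint is $C(0)$ is unchanged when $0$ is replaced by a sufficiently small element of $H$. So the colour depends only on $w$ on $H\cup\{0\}$ as well.

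Choose $0=r_1<r_2<\dots<r_M$ in this set, and let $\delta<r_0/M$. There is a diffeomorphism of $V$ which is the identity near $C$, is cylindrical near the ends, and slides each $C((i-1)\delta)$ to $C(r_i)$. Let $g$ be the push-forward of $g_0$ under it. Then $C_i=C(r_i)$, as required.
\end{proof}

\begin{rmk}
The $r_i$ can be taken arbitrarily small. So whenever the counts on $L$ stabilise as the copies approach $S$, the lemma produces that limiting differential; compare \cite[Remark 1.5]{DR}.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:main}}
Take any coherent data for which $J$ is as in Proposition \ref{prop:stable}. Such data exist by Lemma \ref{lem:coherent}.

We first show that $\Psi\circ\partial_{L_S}=\partial_{S,\vv}\circ\Psi$. It suffices to compare the coefficients of a word $\xx$ with $w\le M$ letters $s$ in the images of a generator $a$. Consider the one-dimensional moduli space of marked discs on $V$ from $a$ to $\xx$ with constraints $C_1,\dots,C_w$. By (F4) its ends are of two kinds.
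\begin{itemize}
\item A rigid disc on $\RR\times L_S$ breaks off. It has no marked points, because $t$ is bounded above on the $C_i$. The rigid discs on $V$ below it divide $\{1,\dots,w\}$ into consecutive blocks.
\item A rigid marked disc on $\RR\times L$ breaks off. It takes one block of consecutive labels, and the rigid disc on $V$ above it keeps the others.
\end{itemize}
By coherence, the numbers of these ends are the coefficients of $\xx$ in $\Psi(\partial_{L_S}a)$ and in $\partial_{S,\vv}\Psi(a)$, respectively. Their sum is even, which proves the identity.

Next we show that $\Psi$ is triangular. Let $a\ne c_S$. By (A) and Proposition \ref{prop:stable}(1), only one disc can contribute to $\Psi(a)$ a word containing a chord of action at least $\ell(a)$. Its boundary lies in $\Vout$, so it carries no marked point and contributes the word $a$. By Proposition \ref{prop:stable}(2), a marked disc with positive puncture $c_S$ is rigid exactly when it has one marked point. That point must lie on $C_1=C$, so $\Psi(c_S)=s$.

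By Section \ref{sec:triangular}, $\Psi$ is a tame isomorphism of algebras. It intertwines $\partial_{L_S}$ and $\partial_{S,\vv}$, so $\partial_{S,\vv}^2=0$ and $\Psi$ is an isomorphism of DGAs. Finally, setting $s=0$ retains exactly the discs without marked points. Hence $\pi\circ\Psi=\Phi_V$, that is, $\Phi_V\circ\Psi^{-1}=\pi$.\qed

\end{document}
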